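\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\w}{\mathbf{w}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Exact Results for the Stress-Tensor Correlator\\[1ex]
in ${\cal N}=1$ SYM$_{2+1}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfil
\begin{abstract}
\noindent
The correlator $\langle 0|T^{++}(r)T^{++}(0)|0\rangle$ of large-$N_c$
${\cal N}=1$ SYM theory in 2+1 dimensions has been studied numerically in
supersymmetric discrete light-cone quantization (SDLCQ) at harmonic resolution
$K\le6$, with a transverse box and cutoff. We treat it analytically at fixed
$K$, with the box and the cutoff removed. For every $K$, the correlator at all
distances and couplings is the free result plus an integral of one entire
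function, whose Taylor coefficients are fixed by perturbation theory. At small
$r$ it is therefore the free $1/r^6$ term, followed by a term
$g_{\rm YM}^2N_c/r^5$ which we compute for every $K$ and in the limit
$K\to\infty$. The coefficient of this term obeys an exact spectral sum rule. At
$K=3$ we sum the whole series in closed form. There the correlator crosses over
from $1/r^6$ to $1/r^7$, and the $1/r^5$ tail of the BPS states disappears in
infinite volume.
\end{abstract}
\vfil
\end{titlepage}

\section{Introduction}

Comparisons between gauge theory and string theory require correlators at
strong coupling, and few methods produce them. Supersymmetric discrete
light-cone quantization (SDLCQ) \cite{mss} is one of these. It turns a
supercharge into a finite matrix, from whose eigenvectors a two-point function
can be assembled \cite{ahlp}.

Hiller, Pinsky and Trittmann \cite{hpt} used this method for the $T^{++}$
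correlator of ${\cal N}=1$ SYM theory in 2+1 dimensions. They worked on a
transverse circle of length $l$, with harmonic resolution $K=4,5,6$ and
transverse resolution $T\le9$. They saw the conformal $1/r^6$ behavior in a
window of small $r$, and a $1/r^5$ tail at large $r$ due to the massless BPS
states. At $K=5$ and 6 this tail goes to zero at a critical coupling that grows
like $\sqrt T$, which they attributed to the cutoff. The massive states were
analyzed by the same method in \cite{hpt2}.

The analytic work that we know of is perturbative. The stress-tensor two-point
function of three-dimensional gauge theories with adjoint matter has been
computed to two loops \cite{cds}. For pure Yang--Mills theory it is known to
three loops and has been used in Borel sum rules \cite{cpz}. These calculations
do not bound the remainder, and they do not reach distances beyond $1/\lambda$,
where $\lambda=g_{\rm YM}^2N_c$.

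Here we show that at fixed $K$, in infinite transverse volume, perturbation
theory determines the correlator completely. Its expansion in momentum space
converges at large momentum. The Borel transform of that expansion is an entire
function $\Phi$, and one integral of $\Phi$ gives the correlator at every $r$
[Eq.~(\ref{main})].

At small $r$ this proves the $1/r^6$ law for all $K$ and all couplings. It also
controls the error after the next term, of order $\lambda/r^5$, whose
coefficient we obtain as an explicit finite sum [Eq.~(\ref{a1})].

At large $r$ one has to sum the series, and we do so for $K=3$, the lowest
resolution with interactions [Eq.~(\ref{exact})]. The correlator then falls
like $1/(\lambda r^7)$. The exact solution also gives an independent check of
the finite sum. All our results for the full correlator are at fixed $K$. We
take $K\to\infty$ only in the first two coefficients.

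Section 2 describes the supercharge, and section 3 the correlator and its free
limit. The representation valid at all couplings is derived in section 4.
Sections 5 and 6 treat small and large $r$, and section 7 contains our
conclusions.

\section{The Supercharge in SDLCQ}

We use the truncation of \cite{hpt}, in which longitudinal zero modes are
omitted. A parton is a boson $a$ or a fermion $b$. It has a momentum fraction
$x_i=k_i/K$, with $k_i$ a positive integer, and a transverse momentum
$k_i^\perp$, which is a multiple of $\Delta=2\pi/l$ with
$|k_i^\perp|\le\Lambda=T\Delta$. The fractions add up to one and the transverse
momenta to zero. At large $N_c$ the states are single traces of $n$ partons,
$2\le n\le K$. We identify a trace with $\sqrt n$ times the graded cyclic
average of the corresponding tensor. This preserves norms.

Let $\gamma a=ib$ and $\gamma b=-ia$, and let $\gamma_i$ act on parton $i$ with
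the usual fermionic sign, so that $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. We
normalize the supercharge $Q\propto Q^-$ so that $Q^2$ is the mass squared:
\be
Q=Q_0+\hat g\,(A+A^\dagger),\qquad
Q_0=\sum_i\xi_i\gamma_i,\qquad
\xi_i=\frac{k_i^\perp}{\sqrt{x_i}},\qquad
\hat g^2=\frac{\lambda}{\pi Kl}.
\ee
The operator $A^\dagger$ splits a parton of fraction $x=x_1+x_2$ into two
neighbors, conserving transverse momentum. The vertex is
\be
Va=i(\alpha'\,ba-\alpha\,ab),\qquad Vb=i(\beta\,aa+\delta\,bb),
\ee
\be
\alpha=\frac{x+x_1}{2x_2\sqrt{xx_1}},\quad
\alpha'=\frac{x+x_2}{2x_1\sqrt{xx_2}},\quad
\beta=\frac{x_2-x_1}{2x\sqrt{x_1x_2}},\quad
\delta=\frac1{x_1}+\frac1{x_2}-\frac1x .
\ee
On cyclic $n$-parton states
\be\label{Adag}
A^\dagger=\sqrt{\frac n{n+1}}\,\sum_iV_i ,
\ee
where $i$ runs over the $n+1$ adjacent pairs of the final state. The
dimensionless coupling of \cite{hpt} is $g^2=\lambda l/4\pi^3$.

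The coefficients of the vertex satisfy
\be
\alpha\sqrt{x_1}+\alpha'\sqrt{x_2}=\delta\sqrt x,\qquad
\alpha'\sqrt{x_1}-\alpha\sqrt{x_2}=\beta\sqrt x .
\ee
Define $\gamma_{\rm cm}=(\sqrt{x_1}\gamma_1+\sqrt{x_2}\gamma_2)/\sqrt x$ and
$\gamma_{\rm rel}=(\sqrt{x_2}\gamma_1-\sqrt{x_1}\gamma_2)/\sqrt x$. Applying
these to $Va$ and $Vb$, we find
\be\label{Vprop}
\gamma_{\rm cm}V=-V\gamma,\qquad V^\dagger\gamma_{\rm rel}V=0,\qquad
V^\dagger V=\nu\equiv\frac1{x_1^2}+\frac1{x_2^2}+\frac1{4x_1x_2}.
\ee
For the pair $i$ we write $Q_0=Q_i+t\gamma_{\rm rel}$, where
$t=(x_2k_1^\perp-x_1k_2^\perp)/\sqrt{x_1x_2x}$ is the relative momentum. The
first relation in (\ref{Vprop}) gives $Q_iV_i=-V_iQ_0$. With $R=(Q_0-ip)^{-1}$,
the second gives, at each value of $t$,
\be\label{self}
V_i^\dagger R\,V_i=\nu\,\frac{ip-Q_0}{\xi^2+t^2+p^2},
\ee
where $Q_0$ and $\xi$ on the right refer to the state before the splitting.
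There is no term of order $1/t$, so the self-energy converges absolutely.

\section{The Correlator and Its Free Limit}

The operator $T^{++}$ creates the two-parton state $(K/\sqrt8)\,U$, where $U$
has the unit-norm amplitude
\be
U=2\sqrt{x_1x_2}\;aa-(x_1-x_2)\;bb
\ee
for every allowed pair of momenta.\footnote{The relative sign is the one that
follows from the mode expansions of \cite{hpt}; the formula printed there has
the opposite sign. We have also fixed the coefficient of $Q_0$ by requiring
$Q_0^2$ to be the free mass squared.} Let $|q\rangle$ be orthonormal
eigenvectors of $Q$ with eigenvalues $M_q$, and define
\be
d\mu(M)=\frac1{Kl}\sum_q|\langle q|U\rangle|^2\,\delta(M-M_q)\,dM .
\ee
This measure is even, because $U$ is bosonic and $Q$ is fermionic. The spectral
formula of \cite{hpt} for the collinear correlator then reads, up to a constant
phase,
\be\label{defC}
\Big(\frac{x^-}{x^+}\Big)^2\langle T^{++}(r)T^{++}(0)\rangle
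=\frac{105}{128\pi^2}\,\frac{{\cal C}(r)}{r^5},\qquad
{\cal C}(r)=\int h(|M|r)\,d\mu(M).
\ee
Here $h(s)$ is $s^{9/2}K_{9/2}(s)$, normalized so that $h(0)=1$:
\be\label{h}
h(s)=e^{-s}\Big(1+s+\frac{3s^2}7+\frac{2s^3}{21}+\frac{s^4}{105}\Big)
=\frac{256}{35\pi}\int_0^\infty\frac{\cos s\tau\;d\tau}{(1+\tau^2)^5}.
\ee
We will need $\int_0^\infty h\,ds=128/35$ and $\int_0^\infty sh\,ds=9$. We also
use the momentum-space correlator
\be\label{defG}
G(p)=\int\frac{p\,d\mu(M)}{M^2+p^2}
=\frac1{Kl}\,{\rm Im}\,\langle U|(Q-ip)^{-1}|U\rangle,\qquad p>0 .
\ee

At $\lambda=0$ the masses are $|k^\perp|/\sqrt{x_1x_2}$. When
$l,\Lambda\to\infty$ we obtain $d\mu=a_0\,dM/\pi$ and $G=a_0$, with
\be
a_0=\frac1{2K}\sum_{k=1}^{K-1}\sqrt{\frac kK\Big(1-\frac kK\Big)} .
\ee
As $K\to\infty$, $a_0\to\pi/16$ and (\ref{defC}) becomes $3/(8\pi^2r^6)$. This
is the value given by Wick contraction of the free fields.

\section{The Correlator at All Couplings}

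We fix $K\ge3$ and $\lambda>0$, and let $l$ and $\Lambda$ go to infinity in any
manner. We will show that, for every $r>0$, ${\cal C}(r)$ tends to
\be\label{main}
{\cal C}(r)=\frac{256}{35\pi}\left[\frac{a_0}r
+\int_0^\infty\frac{\Phi(r\tau)\,d\tau}{(1+\tau^2)^5}\right],\qquad
\Phi(t)=\sum_{j\ge1}a_j\frac{\lambda^jt^{j-1}}{(j-1)!}.
\ee
The numbers $a_j$ are the perturbative coefficients of $G$. They obey
$|a_j|\le B^j$, where $B$ depends only on $K$. Thus $\Phi$ is entire, and we
will see that it is bounded for $t\ge0$.

The first step is to bound the building blocks of perturbation theory. The
grouping of operators and the use of the Schur test come from work on point
interactions and Nelson-type Hamiltonians \cite{thomas,ls}. In this section $C$
denotes constants that depend only on $K$, and we assume $p\ge\Delta$.

For a set $k$ of transverse momenta put $\omega(k)=|\xi|+p$, so that $R$ has
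norm at most $\sqrt2/\omega$ at each $k$. Let $\pi_ik$ be the momenta obtained
by merging the pair $i$. A fiber of $\pi_i$ is an arithmetic progression in
$t$, with step comparable to $\Delta$, on which $\omega(k)$ is comparable to
$\omega(\pi_ik)+|t|$. Hence
\be\label{fib1}
\Delta\sum_{\text{fiber of }\pi_i}\frac1{\omega(k)^2}\le\frac C{\omega(\pi_ik)} .
\ee
For a different pair $j$, the vector $\pi_jk$ moves along a straight line at
nonzero speed as $t$ varies. So $\omega(\pi_jk)\ge(|t-t_0|+p)/C$ for some
$t_0$. Also $\omega(k)\ge[\omega(\pi_ik)+\omega(\pi_jk)]/C$. Comparing the sum
with an integral, we get
\be\label{fib2}
\Delta\sum_{\text{fiber of }\pi_i}\frac1{\omega(k)\sqrt{\omega(\pi_jk)}}
\le\frac C{\sqrt{\omega(\pi_ik)}},\qquad j\neq i .
\ee

Equation (\ref{fib1}) and the Schwarz inequality bound $V_i^\dagger R$.
Equations (\ref{self}) and (\ref{fib1}) bound $V_i^\dagger RV_i$. Equation
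(\ref{fib2}) is the Schur test for $V_j^\dagger RV_i$, with test function
$\omega^{-1/2}$. The cutoff only removes terms from these positive sums, and
the number of vertices is bounded in terms of $K$. Therefore, uniformly in $T$,
\be\label{bounds}
\|AR\|^2,\ \|RA^\dagger\|^2,\ \|RU\|^2\le\frac C{p\Delta},\qquad
\|ARA^\dagger\|\le\frac C\Delta .
\ee

Now expand (\ref{defG}) in $\hat g$. Only even orders appear. The coefficient
of $\hat g^{2j}$ is a sum of at most $4^j$ terms
\be
\langle U|RW_1RW_2R\cdots W_{2j}R|U\rangle ,
\ee
in which $j$ of the $W$'s are $A$ and $j$ are $A^\dagger$. Since there are no
one-parton states, $W_1=A$ and $W_{2j}=A^\dagger$.

Suppose that the pattern $ARA^\dagger$ occurs $P$ times, and treat each
occurrence as one factor. Join every other $A$ to the $R$ on its right, and
every other $A^\dagger$ to the $R$ on its left. This gives $j-P$ factors $AR$
and $j-P$ factors $RA^\dagger$. What remains is the two outer resolvents and
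the $P-1$ resolvents that lie in a pattern $A^\dagger RA$, each of the latter
of norm at most $1/p$. Since $\hat g^2=\lambda\Delta/2\pi^2K$, the contribution
to $G$ is bounded by
\be
C\Delta\,(\lambda\Delta)^j\,\frac C{p\Delta}\Big(\frac C\Delta\Big)^P
\frac1{p^{P-1}}\Big(\frac C{p\Delta}\Big)^{j-P}.
\ee
All powers of $\Delta$ cancel, and the term of order $j\geq1$ in $G$ is at most
$(B\lambda/p)^j$. The truncated resolvent is analytic along the real $\hat g$
axis, so it equals the sum of this series when $p>B\lambda$.

The term of order $j$ is a Riemann sum over $j+1$ transverse momenta. After we
use (\ref{self}), its summand is bounded by a product of powers of the
$\omega$'s. This product changes by a bounded factor across a lattice cell. It
is integrable, by the estimates above with sums replaced by integrals.
Dominated convergence thus applies to each term, and the limit is homogeneous
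in $p$. We conclude that
\be\label{series}
G(p)\to\sum_{j\ge0}a_j\Big(\frac\lambda p\Big)^j,\qquad p>B\lambda .
\ee

It remains to pass to all distances. Fix $p_1>B\lambda$. The positive measures
$d\mu/(M^2+p_1^2)$ have bounded total mass, so they have weak limit points on
the line with a point at infinity added. Mass at infinity would contribute a
term linear in $p$ to $G$, which (\ref{series}) excludes. An even measure is
determined by the values of $G$ on an interval, so the limit point is unique.
Because $(M^2+p_1^2)h(|M|r)$ is continuous and vanishes at infinity,
${\cal C}(r)$ converges for each $r$. From now on $\mu$, $G$ and ${\cal C}$
denote the limits.

The function $G$ is analytic for ${\rm Re}\,p>0$, and it equals the series
(\ref{series}) for $|p|>B\lambda$. Stieltjes inversion then gives
\be
\frac{d\mu}{dM}=\frac1\pi{\rm Re}\,G(-iM)
=\frac1\pi\Big(a_0-a_2\frac{\lambda^2}{M^2}+\cdots\Big),\qquad |M|>B\lambda .
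\ee
It follows that $d\tilde\mu=d\mu-a_0\,dM/\pi$ is a finite signed measure. Its
Fourier transform $\int\cos(Mt)\,d\tilde\mu$ is bounded and continuous, and has
the Laplace transform $G(p)-a_0$. By the uniqueness of Laplace transforms it
equals $\Phi(t)$ for $t\ge0$. Inserting the integral (\ref{h}) into
(\ref{defC}) now gives (\ref{main}).

In the variables of \cite{hpt} we have $g^2/T=\lambda/2\pi^2\Lambda$. The limit
just taken is therefore $g\to\infty$ with $g^2/T\to0$. At fixed $\lambda r$,
the rescaled correlator ${\cal C}/\lambda$ converges to (\ref{main}) along
every such sequence. The critical line $g\propto\sqrt T$ found in \cite{hpt} is
a line of fixed $\Lambda/\lambda$, and so lies outside this region.

\section{Results at Small $r$}

Since $\Phi$ is smooth and bounded, (\ref{main}) implies
\be\label{smallr}
{\cal C}(r)=\frac{256\,a_0}{35\pi r}+a_1\lambda+O(\lambda^2r).
\ee
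The first term is the free $1/r^6$ law. The second is
$\Phi(0)=\int d\tilde\mu$, so it also gives the sum rule
\be\label{sumrule}
\lim_{M\to\infty}\Big\{\mu([-M,M])-\frac{2a_0}\pi M\Big\}=a_1\lambda .
\ee
The left side includes all states, massless or massive. The right side has no
corrections of higher order.

We now compute $a_1$ from $\langle U|RARA^\dagger R|U\rangle$. The intermediate
state has three partons, and we label each pair by the spectator $i$. Put
\be
m=x_1x_2,\qquad z=x_3,\qquad \e_0=(\sqrt{x_1},\sqrt{x_2},\sqrt{x_3}).
\ee
The vector $\xi$ lies in the plane orthogonal to $\e_0$, and
$dk_1^\perp dk_2^\perp=\sqrt{mz}\,d^2\xi$. Let $\mathbf{u}_i$ be the coordinate
unit vectors, and let $\e_i$ be the normalized projection of $\mathbf{u}_i$
onto this plane. Then $Q_i=s_i\,\gamma\cdot\e_i$, with $s_i=\xi\cdot\e_i$. The
angle $\theta$ between $\e_1$ and $\e_2$ obeys
\be
\theta=\pi-\arctan\sqrt{z/m},\qquad \sin\theta=\sqrt{z/(m+z)},
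\ee
and the three angles of this kind add up to $2\pi$. Using (\ref{Adag}) and
$Q_iV_i=-V_iQ_0$, and setting $p=1$, we have
\be\label{a1raw}
a_1=\frac1{6\pi^3K^2}\sum_{k_1+k_2+k_3=K}\sqrt{mz}\;
\sum_{i,j}{\rm Im}\,\langle v_i|{\cal I}_{ij}|v_j\rangle ,
\ee
where $v_i=-{\rm i}V_iU$ is real and
\be
{\cal I}_{ij}=\int d^2\xi\,(Q_i+{\rm i})^{-1}(Q_0-{\rm i})^{-1}(Q_j+{\rm i})^{-1}.
\ee

Only the part of ${\cal I}_{ij}$ that is even in the $\gamma$'s contributes.
Write $D_i=s_i^2+1$ and $D=\xi^2+1$, and let
$J=\sqrt{x_3}\gamma_1\gamma_2+\text{cyclic}$. The even part of the integrand of
${\cal I}_{12}$ is ${\rm i}/(D_1D_2D)$ times
\be
s_1s_2\cos\theta-D_1-D_2+1
+J\,\frac{(D_1+D_2-2)\cos\theta-s_1s_2(1+\cos^2\theta)}{\sin\theta}.
\ee
We have $\int d^2\xi/(D_iD)=2\pi$. A Fourier transformation gives the other two
integrals,
\be
\int\frac{d^2\xi}{D_1D_2D}=\pi[F(\pi-\theta)+F(\theta)],\qquad
\int\frac{s_1s_2\,d^2\xi}{D_1D_2D}=\pi[F(\pi-\theta)-F(\theta)],
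\ee
where
\begin{align}
F(\theta)&=\int_0^\infty\!\!\int_0^\infty dy_1dy_2\,e^{-y_1-y_2}
K_0(|y_1\e_1+y_2\e_2|)\nonumber\\
&=\int_0^\infty\frac{d\tau}{(\cosh\tau+\cos\frac\theta2)^2}
=\frac{2-2\cos\theta-\theta\sin\theta}{(1-\cos\theta)^2}.
\end{align}
The even parts are therefore
\be\label{Iij}
{\cal I}_{12}={\rm i}\pi\Big[(\pi-2\theta)(\cot\theta+J)-\frac\pi{\sin\theta}\Big],
\qquad {\cal I}_{ii}=-2\pi{\rm i}.
\ee
For ${\cal I}_{21}$ the sign of $J$ is reversed.

Next we need the spin factors. Denote the state
$w_1\,baa+w_2\,aba+w_3\,aab+w_0\,bbb$ by $(\w,w_0)$. Then
$J(\w,w_0)=(w_0\e_0-\e_0\times\w,\,-\e_0\cdot\w)$, and
\be
v_i=\Big(\beta_i(2\sqrt{x_i}\,\e_0-\mathbf{u}_i)
+2\sqrt{x_i}\,\delta_i\,\e_0\times\mathbf{u}_i,\ \ (2x_i-1)\delta_i\Big).
\ee
Here $\beta_3$ and $\delta_3$ are the vertex coefficients for the pair
$(x_1,x_2)$, and the others follow by cyclic permutation. The inner products
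are $\langle v_i|v_i\rangle=\nu_i$ and
\begin{align}
\langle v_1|v_2\rangle&=(2z-1)\delta_1\delta_2
-2\sqrt z\,(\sqrt{x_1}\,\delta_1\beta_2-\sqrt{x_2}\,\beta_1\delta_2),\\
\langle v_1|J|v_2\rangle&=\sqrt z\,(4\sqrt m\,\delta_1\delta_2+\beta_1\beta_2)
+\sqrt{x_2}(1-4x_1)\delta_1\beta_2-\sqrt{x_1}(1-4x_2)\beta_1\delta_2 .\nonumber
\end{align}
With $x_1+x_2+z=1$ these reduce to
\begin{align}
\langle v_1|v_2\rangle&=-\frac1{z^2}-\frac{(1-2x_1)(2x_2-1)}{m(m+z)},\nonumber\\
\sqrt{mz}\,\langle v_1|J|v_2\rangle-m\langle v_1|v_2\rangle
&=\frac m{z^2}+\frac1{2z}+\frac54 .\label{spin}
\end{align}

We insert (\ref{Iij}) and (\ref{spin}) into (\ref{a1raw}). The sum is
cyclically symmetric, so we may replace $\nu_i$ by $2/z^2+1/4m$, and $\theta$
by $2\pi/3$ in the term proportional to $5/4$. The result, for every $K$, is
\begin{align}
a_1=\frac1{\pi^2K^2}\sum_{k_1+k_2+k_3=K}\bigg\{
&-\frac\pi{2(\sqrt m+\sqrt{m+z})^2}
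+\frac{(2m+z)\arctan\sqrt{z/m}-2\sqrt{mz}}{z^2}\nonumber\\
&-\frac14\sqrt{\frac zm}-\frac{5\pi}{12}
+\frac{\pi(1-2x_1)(2x_2-1)}{\sqrt{m(m+z)}}\bigg\}.\label{a1}
\end{align}
For $K=3$ this is $(\pi-9\sqrt3)/36\pi^2$.

The Coulomb singularities have canceled between the self-energy and exchange
terms. Indeed, each of the five terms in braces is bounded by a constant times
$(x_1x_2x_3)^{-1/2}$. By dominated convergence, the sum divided by $K^2$ tends
to the integral over the triangle $x_1+x_2<1$.

In the first term we set $x_1=\sin^2\varphi$ and $1-x_2=\sin^2\varphi'$, which
gives
\be
-\frac\pi4\int_0^{\pi/2}\!\!\int_0^{\pi/2}
\Big[1-\frac{\sin^2(\varphi-\varphi')}{\sin^2(\varphi+\varphi')}\Big]
d\varphi\,d\varphi'=-\frac{\pi(\pi^2-4)}{16}.
\ee
In the second we integrate first at fixed $t^2=z/m$, and then by parts:
\be
4\int_0^\infty\ln(1+t^2)\,\frac{(1+t^2/2)\arctan t-t}{t^5}\,dt
=2\int_0^\infty\Big[\frac{\arctan t}{t^3}-\frac1{t^2(1+t^2)}\Big]dt=\frac\pi2 .
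\ee
The third and fourth terms give $-\pi/6$ and $-5\pi/24$. The fifth gives zero,
since it is a symmetric product of functions of $x_1$ and $1-x_2$ that are odd
about $1/2$. Altogether,
\be\label{a1inf}
\lim_{K\to\infty}a_1=-\frac{\pi^2-6}{16\pi},\qquad
\lim_{K\to\infty}\frac{a_1}{a_0}=-\Big(1-\frac6{\pi^2}\Big).
\ee
This limit should be a combination of the covariant form factors of \cite{cds};
we have not carried out that comparison. The correlator thus contains a $1/r^5$
term at short distance, but at large $K$ its coefficient is negative.

\section{Results at Large $r$: Exact Solution at $K=3$}

At $K=3$ there are two partons with fractions $(2/3,1/3)$, or three partons
with fractions $1/3$. We Fourier transform in $\xi$ and represent the fermion
in slot $i$ by the differential $dX_i$, as in supersymmetric quantum mechanics
\cite{witten}. Then $Q_0=d+d^\dagger$. The vertex becomes $9{\rm i}/2$ times
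exterior multiplication by $\f_i$, where
$\f_3=(\mathbf{u}_1-\mathbf{u}_2)/\sqrt2$ and so on are the unit normals to the
three walls on which two partons meet.

The differential along $\e_0$ is a spectator. Its presence only reverses the
sign of $Q$, which does not affect $G$. So the three-parton amplitude $\psi$ is
a differential form on the plane, and the two-parton amplitude $\chi$ is a form
on a line with coordinate $\sigma$. The state $U$ splits into a 0-form and a
1-form, of weights $8/9$ and $1/9$. With $a_0=\sqrt2/9$ we have
\be\label{split}
G=\frac{2\sqrt2}{81}\,(8G_0+G_1).
\ee
Here $G_0$ and $G_1$ are the imaginary parts, at $\sigma=0$, of the component
of $\chi$ along the source $\omega_0=1$ or $\omega_1=d\sigma$, where
\begin{align}
(d+d^\dagger-{\rm i}p)\psi+{\rm i}\zeta\sum_i\delta(X\cdot\f_i)\,
\f_i\wedge\chi(X\cdot\e_i)&=0,\nonumber\\
(d+d^\dagger-{\rm i}p)\chi-3{\rm i}\zeta\,\iota_{\f}\psi\big|_{\rm wall}
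&=\delta(\sigma)\,\omega_{0,1}.\label{system}
\end{align}
These equations are $(Q-{\rm i}p)\Psi=U$ with rescaled amplitudes. The constant
$\zeta$ is fixed by integrating the self-energy (\ref{self}), in which
$\nu=81/4$ and $dt=\sqrt6\,dk^\perp$:
\be
c\equiv\frac32\zeta^2=\frac\lambda{6\pi^2}\,\frac{81}4\,\frac\pi{\sqrt6}
=\frac{9\sqrt6}{16\pi}\,\lambda .
\ee
Eliminating $\psi$ adds a bounded operator to $Q_0$ in the equation for $\chi$,
by (\ref{bounds}). For large $p$ that equation has exactly one
square-integrable solution, and its Neumann series is (\ref{series}). It is
therefore enough to exhibit a square-integrable solution of (\ref{system}).

We take $\psi$ to be odd under reflection in each wall. It is then determined
by its values in the $60^\circ$ wedge $X_1>X_2>X_3$. The normals $\f$ point
into this wedge, and $\sigma$ is the arc length along its boundary, measured
from the corner. The tangential part $\psi_\parallel$ changes sign across a
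wall, and the first equation requires $2\psi_\parallel+{\rm i}\zeta\chi=0$.
With $\Omega=2{\rm i}\psi/\zeta$ we have $\chi=\Omega_\parallel$, and
\begin{align}
(d+d^\dagger-{\rm i}p)\,\Omega&=0 &&\text{in the wedge},\nonumber\\
(d+d^\dagger-{\rm i}p)\,\Omega_\parallel-c\,\iota_{\f}\Omega
&=\delta(\sigma)\,\omega_{0,1} &&\text{on its boundary}.\label{wedge}
\end{align}

We solve this with integrals of the Sommerfeld--Malyuzhinets type \cite{maly}.
Their weight is a product over the three pairs, as in the Bethe ansatz for the
$\delta$-function gas \cite{ll}. Let $(X,Y)=\rho(\cos\varphi,\sin\varphi)$,
with the wedge at $|\varphi|<\pi/6$. Put $\kappa=c/p$ and
$L(\tau)=\kappa+\cosh\tau$, and define
\be\label{bracket}
[H]=\int_{-\infty}^\infty d\tau\,
\frac{H(\tau)\,e^{-p\rho\cosh(\tau+{\rm i}\varphi)}}
{L(\tau-\frac{{\rm i}\pi}3)\,L(\tau)\,L(\tau+\frac{{\rm i}\pi}3)} .
\ee
For a polynomial $H$ in $e^{\pm\tau}$, this function solves
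$(\nabla^2-p^2)[H]=0$ and decays exponentially in the wedge. We also define
\be
I_n=\int_{-\infty}^\infty
\frac{\cosh n\tau\;d\tau}
{(\kappa+\cosh\tau)\,(\kappa^2+\kappa\cosh\tau+\cosh^2\tau-\frac34)},
\qquad n=0,1,2,
\ee
which is the value of $[\cosh n\tau]$ at the corner.

On the wall $\varphi=\pi/6$ set $w=\tau+{\rm i}\pi/6$. There $\partial_{\f}$
multiplies the integrand by ${\rm i}p\sinh w$, so $\partial_{\f}-c$ multiplies
it by $-pL(\tau-{\rm i}\pi/3)$. The remaining denominator is
$L(w-{\rm i}\pi/6)L(w+{\rm i}\pi/6)$. It is even in $w$, and it has no zeros
between the original contour and the real $w$ axis. Shifting the contour, we
see that
\be\label{odd}
(\partial_{\f}-c)[H]=0\quad\text{on the wall, if $H$ is an odd function of $w$.}
\ee
In both solutions below, the conditions on the other wall follow from the
reflection $Y\to-Y$, $\tau\to-\tau$.

For the source $\omega_0$ we set $\Omega={\rm i}pu+du$, with $u=N_0[1]$. The
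equation in the wedge holds, and the boundary equation becomes
\be
-\partial_\sigma^2u+p^2u-c\,\partial_{\f}u=\delta(\sigma).
\ee
Away from the corner the left side is $(\partial_{\f}-c)\partial_{\f}u$, which
vanishes by (\ref{odd}) because $\sinh w$ is odd. At the corner
$-\partial_\sigma u$ jumps by $\sqrt3\,pI_1N_0$, and this must equal one. Hence
\be
G_0=p\,u(0)=\frac{I_0}{\sqrt3\,I_1}.
\ee

For the source $\omega_1$ we set $\Omega={\rm i}pv+d^\dagger v+dv$, with the
1-form
\be
v=N_1\big([{\rm i}\sinh2\tau]\,dX+[\cosh2\tau]\,dY\big).
\ee
The equation in the wedge again holds. Away from the corner the two boundary
equations reduce to
\be
(\partial_{\f}-c)\,v_{\f}=0,\qquad(\partial_{\f}-c)\,{\rm curl}\,v=0 .
\ee
Both follow from (\ref{odd}), since on the wall $v_{\f}=N_1[{\rm i}\sinh2w]$
and ${\rm curl}\,v=-pN_1[\cosh3\tau]={\rm i}pN_1[\sinh3w]$.

At the corner $v_\parallel$ is continuous and equals $N_1I_2/2$, where we let
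$\sigma$ increase outward along $\varphi=\pi/6$. The $\delta$-function must
come from the jump of $d^\dagger v={\rm i}pN_1[\sinh3\tau]$. The ratio of
$\sinh3\tau$ to the denominator in (\ref{bracket}) is $4\,{\rm sign}\,\tau$
plus an odd integrable function. Therefore $[\sinh3\tau]\to-8{\rm i}\varphi$ as
$\rho\to0$, and the jump is $8\pi pN_1/3$. Setting it equal to one gives
\be
G_1=p\,v_\parallel(0)=\frac{3I_2}{16\pi}.
\ee

In both cases $\Omega$ is at worst logarithmic at the corner. It is thus square
integrable and produces no further source at the origin. From (\ref{split}) we
obtain the correlator at $K=3$,
\be\label{exact}
G(p)=\frac{2\sqrt2}{81}\left[\frac{8I_0}{\sqrt3\,I_1}+\frac{3I_2}{16\pi}\right],
\qquad\kappa=\frac{9\sqrt6}{16\pi}\,\frac\lambda p .
\ee
By analyticity it holds for all ${\rm Re}\,p>0$.

We can check this against section 5. At $\kappa=0$ the denominator of $I_n$ is
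$\frac14\cosh3\tau$, and $G_0=G_1=1/2$. The first correction to the integrand
is the factor $1-\kappa(4\cosh2\tau+1)/\cosh3\tau$. Using
$\int\cosh n\tau\,d\tau/\cosh^23\tau=\pi n/[9\sin(\pi n/6)]$, we find
\be
2G_0=1+\kappa\Big(\frac2{3\sqrt3}-\frac2\pi\Big)+\cdots,\qquad
2G_1=1-\kappa\Big(\frac{10}{3\sqrt3}+\frac2\pi\Big)+\cdots .
\ee
This gives $a_1=(\pi-9\sqrt3)/36\pi^2$, in agreement with (\ref{a1}).

Large $r$ corresponds to large $\kappa$. We scale $\cosh\tau=\kappa t$ and use
\be
\int_0^\infty\frac{dt}{(1+t)(1+t+t^2)}
=\int_0^\infty\frac{t\,dt}{(1+t)(1+t+t^2)}=\frac\pi{3\sqrt3}.
\ee
The poles lie at $\arg t=\pi$ and $\pm2\pi/3$, so the following expansions are
uniform for ${\rm Re}\,\kappa\ge0$:
\be
I_0\simeq\frac{2(\ln\kappa+b_0)}{\kappa^3},\qquad
I_1\simeq\frac{2\pi}{3\sqrt3\,\kappa^2},\qquad
I_2\simeq\frac{4\pi}{3\sqrt3\,\kappa}.
\ee
The constant $b_0$ is real, and the relative errors are $O(1/\kappa)$. With
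another real constant $b_1$ it follows that
\be
G=\frac{16\sqrt2}{27\pi}\,\frac{\ln\kappa+b_1}\kappa
+O\Big(\frac{\ln\kappa}{\kappa^2}\Big).
\ee
Since $pG(p)\to0$, the measure $\mu$ has no atom at $M=0$. Near that point its
density is ${\rm Re}\,G(-{\rm i}M)/\pi\simeq8\sqrt2\,|M|/27\pi c$. Inserting
this into (\ref{defC}) gives
\be\label{larger}
{\cal C}(r)\simeq\frac{256}{27\sqrt3}\,\frac1{\lambda r^2},\qquad
\lambda r\to\infty .
\ee
The stress-tensor correlator thus falls like $1/(\lambda r^7)$. At finite $l$
and $T$ the weight of the BPS states is at most ${\cal C}(r)$, for every $r$.
Equation (\ref{larger}) therefore shows that at $K=3$ this weight goes to zero
when the box and the cutoff are removed.

\section{Conclusion}

We have shown that at every harmonic resolution the $T^{++}$ correlator of
large-$N_c$ ${\cal N}=1$ SYM theory in 2+1 dimensions is given, at all
distances and couplings, by the convergent representation (\ref{main}). The
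$1/r^6$ behavior seen numerically in \cite{hpt} follows from it. So do the
first correction (\ref{a1}) and the sum rule (\ref{sumrule}), which can be used
to test numerical calculations at any $K$.

At $K=3$ the correlator is known in the closed form (\ref{exact}). It passes
from $1/r^6$ to $1/r^7$ at $r\sim1/\lambda$. At this resolution the $1/r^5$
tail of the BPS states is an effect of the transverse regulators.

Two questions are not settled here. We have not derived the zero of the BPS
weight observed at $K=5$ and 6, which concerns the limit $r\to\infty$ at finite
$l$ and $T$. Our bounds are also not uniform in $K$, so (\ref{a1inf}) does not
establish the limit $K\to\infty$ of the full correlator. A bound on $\Phi$ that
is uniform in $K$ would be a natural next step.

\end{document}
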